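\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\unp}{\mathrm{unp}}
\newcommand{\unps}{\mathrm{unp}^{\mathrm{super}}}
\newcommand{\phis}{\phi^{\mathrm{super}}}

\title{Nearly Popular and Nearly Super Popular Matchings with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every two-sided market with strict preferences has a popular matching, that is, a matching that loses no head-to-head election. Ties destroy this guarantee. Weak popularity restores it by counting indifferent agents as supporters of the current matching, but a maximum-size weakly popular matching can lose a real election by a ratio of $\Omega(n)$ to one. We determine how much of the guarantee survives without this change in the voting rule.

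Suppose that ties occur on one side and have length at most $L$. We prove that there is always a matching that loses no election by a ratio of more than $2L-1$, however many agents there are and however long their lists are. This holds even under the rule of super popularity, where indifferent agents who change partners vote \emph{against} the matching. For that rule $2L-1$ is exactly optimal, and for the classical rule it is optimal up to a factor of about two. More generally, for every $k\ge2$ we compute in polynomial time a matching with ratio at most $kL-1$ and at least $\frac{k}{k+1}$ times the maximum size. This trade-off is tight up to a constant factor. For $L=1$ we recover G\"ardenfors's existence theorem and Kavitha's size--popularity trade-off.

With ties on both sides no such bound exists: ties of length three can force a ratio of $\Omega(\log n)$. We give a matching upper bound when one side has short lists. For arbitrary lists with bounded ties, we obtain a constant ratio up to an additive error of $\varepsilon n$ votes. Finally, we show that deciding whether a super popular matching exists is NP-hard with one-sided ties, answering a question of Cs\'aji and Glitzner.
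\end{abstract}

\section{Introduction}

\subsection{Motivation}

A matching is \emph{popular} if no other matching is preferred to it by more agents than hold the opposite view. The theory of popular matchings in two-sided markets rests on two theorems about strict preferences. G\"ardenfors \cite{gardenfors} showed that stable matchings are popular, so a popular matching always exists. Kavitha \cite{kavitha} showed that popularity can be traded for size: for every $k\ge2$, some matching has at least $\frac{k}{k+1}$ times the maximum size and loses no election by a ratio of more than $k-1$. The worst ratio by which a matching loses is called its \emph{unpopularity factor} \cite{mccutchen}.

In applications, schools and hospitals often rank applicants with ties, and then both theorems fail. A popular matching need not exist, and deciding whether one exists is NP-hard even when only one side has ties \cite{chk}.

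Cs\'aji and Glitzner \cite{cg} responded by changing the election. In their \emph{weak popularity}, an agent who would move to an equally good partner votes for the current matching. Weakly popular matchings always exist, and large ones can be found efficiently. They also introduced \emph{super popularity}, in which such an agent votes for the challenger, and proved that its existence problem is NP-hard. Weak popularity gives no protection if indifferent agents simply abstain, as they do in the classical election.

\begin{example}\label{ex:path}
Take agents $u_1,\dots,u_p$ and $w_1,\dots,w_p$. For $i<p$, agent $u_i$ has the list $w_{i+1}\succ w_i$, while $u_p$ accepts only $w_p$. Each $w_i$ is indifferent between its at most two neighbors. The perfect matching $\{(u_i,w_i)\}$ is weakly stable, so it is the unique maximum-size weakly popular matching. It loses to $\{(u_i,w_{i+1}) : i<p\}$ by $p-1$ votes to $2$.
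\end{example}

So ties of length two can already make a weakly popular outcome very unpopular. We ask whether this is avoidable. Does every market with ties have a large matching that comes close to winning all of its elections?

\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main}, answers this question for one-sided ties. If the ties have length at most $L$, then for every integer $k\ge2$ we find in polynomial time a matching with
\[
\text{unpopularity factor at most } kL-1
\quad\text{and}\quad
\text{size at least } \tfrac{k}{k+1}\text{ times the maximum.}
\]
The bound does not depend on the number of agents or on the lengths of their lists. For example, with ties of length two there is always a matching with unpopularity factor at most $3$ and at least $\frac23$ of the maximum size. The result extends to hospitals with capacities.

The guarantee holds under the voting rule of super popularity. Equivalently, one and the same matching satisfies it for \emph{every} way of breaking the ties. For this rule we obtain the exact extension of G\"ardenfors's theorem: the best factor that can always be guaranteed is $2L-1$. For the classical rule it lies between $L-1$ and $2L-1$. Under either rule, the size guarantee forces a factor of $\Omega(kL)$.

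To our knowledge, this is the first bound on the unpopularity factor in terms of tie length alone. It also gives a $(2L-1)$-approximation of the least unpopularity factor in these markets. Ruangwises and Itoh \cite{ri} list the approximation of this quantity as an open problem.

Our algorithm never breaks a tie. Each agent on the strict side runs $L$ separate sequences of proposals at different priority levels, and the other side keeps all of its best tied proposals. An agent may propose only if it can be freed along an alternating path, which ensures that every rejection is backed by an actual partner. A counting argument shows that some agent can always propose until the matching is complete.

We then show that two-sided ties behave differently. Even under the classical rule, ties of length two on one side and three on the other can force a factor of $\Omega(\log n)$. We prove two positive results for this case.
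\begin{itemize}
\item If the lists on one side have length at most $L\ge3$, with arbitrary ties on both sides, the worst-case factor is $\Theta(L\log(2n/L))$.
\item If the lists are arbitrary and all ties have length at most $L$, a factor depending only on $L$ and $\varepsilon$ is achievable up to an additive error of $\varepsilon n$ votes.
\end{itemize}
We do not determine the exact worst-case factor for long lists with two-sided ties.

Finally, we settle the complexity of super popularity with one-sided ties, which was left open in \cite{cg}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains related work, definitions and a certificate for near-popularity. Section~\ref{sec:one} treats one-sided ties and proves the main theorem. Section~\ref{sec:two} treats two-sided ties, and Section~\ref{sec:super} treats the existence of super popular matchings. We conclude in Section~\ref{sec:conclusion}.

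\section{Preliminaries}\label{sec:prelim}

\subsection{Related work}

McCutchen \cite{mccutchen} introduced the unpopularity factor for house allocation, where only one side votes, and showed that minimizing it is NP-hard. Huang, Kavitha, Michail and Nasre \cite{hkmn} gave an algorithm for that model which proceeds in rounds, and they bounded the factor by the number of rounds. Huang and Kavitha \cite{hkroom} proved that the worst-case factor for roommates with strict preferences is $\Theta(\log n)$. Bhattacharya et al.\ \cite{bhatt} maintain matchings whose factor is bounded in terms of the maximum degree of the whole graph. Faenza and Kavitha \cite{fk} studied matchings with factor at most two under strict preferences. Other ways around non-existence replace a single matching by a lottery \cite{kmn} or by a small set of matchings \cite{kms}.

Our algorithm draws on several earlier ideas. Priority levels come from Kir\'aly \cite{kiraly} and Kavitha \cite{kavitha}, and we present them through parallel copies of edges, as in \cite{yokoi,cg}. Holding a whole tie of proposals goes back to Irving \cite{irving}. Letting only those agents advance who can be freed along alternating paths appears in \cite{hkmn}. Huang and Kavitha \cite{hkties}, and Koenemann, Pashkovich and Tofigzade \cite{kpt}, gave each agent several simultaneous proposals in order to approximate maximum stable matchings with bounded ties. Their proposals serve to make a weakly stable matching large. Ours serve to bound the length of chains of improvements, and our output need not be weakly stable.

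\subsection{Formal definitions}

An instance is a simple bipartite graph $G=(U,W;E)$ with $n$ vertices, called \emph{agents}, none of them isolated. Each agent $v$ has a weak order $\succeq_v$ on its incident edges and prefers each of them to $\emptyset$, which stands for being unmatched. For a matching $M$, we write $M(v)$ for the edge of $M$ at $v$, or $\emptyset$ if there is none. We sometimes list neighbors in place of edges.

\paragraph{Ties.}
A \emph{tie} is an indifference class of some $\succeq_v$, and its \emph{length} is its number of edges. An instance has \emph{one-sided ties} if all agents in $U$ have strict preferences.

\paragraph{Weak stability.}
A matching $M$ is \emph{weakly stable} if no edge $e=(u,w)$ has both $e\succ_u M(u)$ and $e\succ_w M(w)$. Breaking the ties and running the Gale--Shapley algorithm \cite{gs} gives such a matching.

\paragraph{Unpopularity factor.}
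Let $\phi(N,M)$ be the number of agents $v$ with $N(v)\succ_v M(v)$. The \emph{unpopularity factor} $\unp(M)$ is the least $c\ge1$ such that
\[
\phi(N,M)\le c\cdot\phi(M,N)\qquad\text{for every matching } N.
\]
It is $\infty$ if there is no such $c$. Thus $M$ is popular exactly when $\unp(M)=1$.

\paragraph{Super unpopularity factor.}
Let $\phis(N,M)$ be the number of agents $v$ with $N(v)\ne M(v)$ and $N(v)\succeq_v M(v)$. We define $\unps(M)$ in the same way, using the inequality $\phis(N,M)\le c\cdot\phi(M,N)$. Thus $M$ is \emph{super popular} in the sense of \cite{cg} exactly when $\unps(M)=1$.

\subsection{Problem statement and observations}

Given an instance and an integer $k\ge2$, we seek a matching of at least $\frac{k}{k+1}$ times the maximum size whose unpopularity factor is as small as can be guaranteed.

Clearly $\unp(M)\le\unps(M)$. Moreover, $\unps(M)$ is the largest unpopularity factor of $M$ over all ways of breaking the ties. Indeed, the worst tie-breaking for $M$ puts each $M(v)$ last in its tie, and then the two elections coincide. For factor one, this was observed in \cite{cg}.

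We certify upper bounds by the usual dual argument; compare \cite{kmn,fk}. Fix $M$ and $c\ge1$. The \emph{score} of an edge $e$ at an endpoint $v$ is
\[
s_v(e)=\begin{cases}
0 & \text{if } e\in M,\\
1 & \text{if } e\succ_v M(v),\\
-c & \text{if } M(v)\succ_v e.
\end{cases}
\]
If $e\notin M$ is tied with $M(v)$, its score is $0$ under the \emph{classical rule} and $1$ under the \emph{super rule}.

\begin{lemma}\label{lem:dual}
Suppose that there are numbers $y_v\ge-c$ such that $y_v=0$ for every unmatched agent, $y_u+y_w=0$ for every $(u,w)\in M$, and
\begin{equation}\label{eq:cover}
y_u+y_w\ge s_u(e)+s_w(e)\qquad\text{for every } e=(u,w)\in E\setminus M.
\end{equation}
Then $\unp(M)\le c$ if the scores follow the classical rule, and $\unps(M)\le c$ if they follow the super rule.
\end{lemma}
\begin{proof}
Let $N$ be a matching, and let $Q$ be the set of agents matched in $M$ but not in $N$. Inequality \eqref{eq:cover} also holds on the edges of $M$. The number of votes for $N$, minus $c$ times the number of votes for $M$, is therefore
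\[
\sum_{e=(u,w)\in N}\bigl(s_u(e)+s_w(e)\bigr)-c|Q|
\le\sum_{(u,w)\in N}(y_u+y_w)+\sum_{v\in Q}y_v
=\sum_{v\in U\cup W}y_v=0.\qedhere
\]
\end{proof}

\section{Computing large nearly popular matchings}\label{sec:one}

In this section, ties occur only in the lists of $W$ and have length at most $L$.

\subsection{Limits of any guarantee}

We first show what cannot be achieved. Part (a) uses the familiar instance with identical preferences.

\begin{theorem}\label{thm:lower}
Let $L,k\ge2$. Among instances with one-sided ties of length at most $L$, there is
\begin{itemize}
\item[(a)] one in which every matching $M$ has $\unps(M)\ge2L-1$ and $\unp(M)\ge L-1$;
\item[(b)] one in which every matching $M$ of at least $\frac{k}{k+1}$ times the maximum size has $\unp(M)\ge\frac{kL}{8}-\frac12$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Take the complete bipartite graph with $L$ agents per side. All agents in $U$ have the list $w_1\succ\dots\succ w_L$, and each $w_i$ is indifferent between all of $U$. A matching that is not perfect can be extended, so its factor is infinite. In a perfect matching, move the partner of $w_{i+1}$ to $w_i$ for each $i<L$, and move the partner of $w_1$ to $w_L$. Then $L-1$ agents improve, one is worse off, and all $L$ agents of $W$ get a different but equally good partner.

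(b) Let $q=\lceil k/2\rceil$, and take groups $U_1,\dots,U_q$ and $W_1,\dots,W_q$ of $L$ agents each. Fix a strict order on each $W_i$. An agent of $U_i$ lists $W_{i+1}$ and then $W_i$, in these orders. An agent of $W_i$ has $U_{i-1}$ as its first tie and $U_i$ as its second. Groups with indices out of range are empty. This instance has a perfect matching.

Let $|M|=qL-s\ge\frac{k}{k+1}qL$, so that $s\le L/2$. For each $i$, the $(q-1)L$ agents in
\[
U_1\cup\dots\cup U_{i-1}\cup W_{i+1}\cup\dots\cup W_q
\]
cover all edges outside $U_i\times W_i$. Hence $M$ has at least $L-s\ge L/2$ edges in $U_i\times W_i$.

List all these edges by increasing $i$, and within a group from the worst agent of $W_i$ to the best. The list has $P\ge qL/2\ge kL/4$ edges. Match the $U$-endpoint of each listed edge to the $W$-endpoint of the next one, leaving the two end agents unmatched. At least $P-1$ agents improve, and only the two end agents are worse off. So $\unp(M)\ge(P-1)/2$.
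\end{proof}

\subsection{The algorithm}

Fix an integer $k\ge2$. At a high level, the algorithm has three steps.
\begin{enumerate}
\item Make $kL$ copies of every edge, and divide the copies at each $u\in U$ into $L$ sequences, called \emph{tracks}.
\item Let the agents of $U$ offer copies along their tracks, maintaining a matching $M'$ of offered copies, until $M'$ covers $U$.
\item Output the projection $M$ of $M'$ to $G$.
\end{enumerate}

\paragraph{Copies and tracks.}
For each edge $e$ and each \emph{level} $h\in\{0,\dots,kL-1\}$, create a copy $e^h$. An agent $w\in W$ prefers copies of higher level, and compares copies of equal level according to $\succeq_w$. So its ties still have length at most $L$.

Each $u\in U$ has a track $r$ for every $r\in\{0,\dots,L-1\}$. This track lists the copies of the edges of $u$ at level $r$, in the order of $\succ_u$. It continues in the same way with levels $r+L,r+2L,\dots,r+(k-1)L$. Its last entry is an edge to a new \emph{dummy} vertex $d_{u,r}$, which has no other edge.

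For instance, if $L=k=2$ and $u$ has the list $e\succ f$, then its two tracks are
\[
e^0,\ f^0,\ e^2,\ f^2,\ (u,d_{u,0})
\qquad\text{and}\qquad
e^1,\ f^1,\ e^3,\ f^3,\ (u,d_{u,1}).
\]
The agents of $W$ and the dummy vertices are called \emph{receivers}.

\paragraph{Offers.}
We maintain a set $H$ of \emph{held} entries and a matching $M'\subseteq H$. Both are initially empty. A track is \emph{idle} if none of its entries is held. While some $u_0\in U$ is not covered by $M'$, do the following.
\begin{enumerate}
\item[(A)] Let $S\subseteq U$ be the set of agents reachable from $u_0$ by an $M'$-alternating path in $H$, including $u_0$ itself. Choose $u\in S$ that has an idle track. Exchange the matching and non-matching edges along the path from $u_0$ to $u$, so that $u$ is now uncovered.
\item[(B)] Agent $u$ offers the first entry $x$ of this track that has not been rejected. Let $w$ be the receiver of $x$.
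\begin{itemize}
\item If $w$ holds nothing, add $x$ to $H$ and to $M'$.
\item If $x$ is worse for $w$ than the entries it holds, reject $x$.
\item If $x$ is tied with the entries it holds, add $x$ to $H$ only.
\item If $x$ is better than the entries it holds, reject all of those and remove them from $H$ and $M'$. Then add $x$ to $H$ and to $M'$.
\end{itemize}
\end{enumerate}
At the end, $M$ consists of the edges of $G$ that have a copy in $M'$.

\begin{theorem}\label{thm:main}
Let an instance with one-sided ties of length at most $L$ be given, and let $k\ge2$. The algorithm runs in $O(kL^2|U||E|)$ time, and its output $M$ satisfies
\begin{itemize}
\item $\unp(M)\le\unps(M)\le kL-1$, and
\item $|M|\ge\frac{k}{k+1}|N|$ for every matching $N$.
\end{itemize}
\end{theorem}
\begin{proof}
We begin with the invariants of the process.

\begin{claim}\label{cl:inv}
The following hold after every iteration.
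\begin{enumerate}
\item The entries held by a receiver are tied with each other, and they are strictly better than every entry it has rejected.
\item $M'$ is a matching in $H$ that covers every receiver that has received an offer.
\item The offered entries of a track form an initial segment of it. All of them, except possibly the last, have been rejected.
\end{enumerate}
\end{claim}
\begin{claimproof}
The exchange in (A) changes neither $H$ nor the set of covered receivers. Each of the four cases in (B) preserves statement 1. An entry is added to $M'$ only when both of its endpoints are uncovered, and a receiver that loses its edge of $M'$ immediately gets a new one. This gives statement 2. Statement 3 holds because offers are made only on idle tracks, and an entry leaves $H$ only by being rejected.
\end{claimproof}

The next claim is the only place where the bound on the tie length is used.

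\begin{claim}\label{cl:progress}
Steps (A) and (B) can always be carried out, and the algorithm stops within the stated time.
\end{claim}
\begin{claimproof}
Suppose that no agent of $S$ has an idle track. Then $H$ contains $L|S|$ entries at the agents of $S$. Let $T$ be the set of their receivers. By Claim~\ref{cl:inv}, every $w\in T$ is covered by $M'$. Its partner is reachable from $u_0$, and is not $u_0$, which is uncovered. Hence $|T|\le|S|-1$. But each receiver holds at most $L$ entries, since they lie in one tie. This gives $L|S|\le L(|S|-1)$, a contradiction.

A dummy vertex never rejects its only edge. So an idle track always has an entry that has not been rejected, and this entry has not been offered before. Consequently there are at most $kL|E|+L|U|$ iterations. Each takes $O(L|U|)$ time, because $|H|\le L|U|$.
\end{claimproof}

If $e=(u,w)\in M$ and $e^h\in M'$, we set $\ell(u)=\ell(w)=h$. The agents of $U$ that are unmatched in $M$ are those matched to a dummy vertex in $M'$.

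\begin{claim}\label{cl:levels}
Let $e=(u,w)\in E\setminus M$. Suppose that one of the following holds:
\begin{enumerate}
\item $u$ is unmatched in $M$, and $g=(k-1)L$;
\item $u$ is matched, $e\succ_u M(u)$, and $g=\ell(u)$;
\item $u$ is matched, $\ell(u)\ge L$, and $g=\ell(u)-L$.
\end{enumerate}
Then $w$ is matched and $\ell(w)\ge g$. Moreover, if $\ell(w)=g$, then $M(w)\succ_w e$.
\end{claim}
\begin{claimproof}
Consider the track that contains $M'(u)$. In cases 2 and 3, the copy $e^g$ precedes $M'(u)$ in this track. In case 1, the entry $M'(u)$ is last in some track $r$, so it is preceded by $e^{g+r}$. In every case, then, $w$ has rejected a copy of $e$ of level at least $g$. By Claim~\ref{cl:inv}, $M'$ matches $w$ along a strictly better copy. The claim follows from the way $w$ compares copies.
\end{claimproof}

In particular, by cases 1 and 3, every neighbor of an unmatched agent of $W$ is matched and has level at most $L-1$.

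\begin{claim}\label{cl:pop}
$\unps(M)\le kL-1$.
\end{claim}
\begin{claimproof}
Put $c=kL-1$, so that $c\ge2L-1$. For $(u,w)\in M$, set
\[
y_u=c-2\ell(u),\qquad y_w=2\ell(w)-c,
\]
and set $y_v=0$ for unmatched agents. All levels lie in $[0,c]$, so $y_v\ge-c$. By Lemma~\ref{lem:dual}, it remains to verify \eqref{eq:cover} under the super rule. Let $e=(u,w)\notin M$ and $s=s_u(e)+s_w(e)$. Each of the two scores is $1$ or $-c$. Since $u$ has strict preferences, there are three cases.

\emph{Case 1: $u$ is unmatched.} We apply case 1 of Claim~\ref{cl:levels}. If $\ell(w)=(k-1)L$, then $s=1-c\le0$, while $y_u+y_w=(k-2)L+1\ge1$. Otherwise $\ell(w)>(k-1)L$, and $y_u+y_w\ge3>s$.

\emph{Case 2: $u$ is matched and $e\succ_u M(u)$.} We apply case 2 of Claim~\ref{cl:levels}. Here $y_u+y_w=2(\ell(w)-\ell(u))$. Either this is at least $2\ge s$, or it is $0$ and $s=1-c\le0$.

\emph{Case 3: $M(u)\succ_u e$.} Now $s\le1-c\le2-2L$.
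\begin{itemize}
\item If $w$ is unmatched, then $\ell(u)\le L-1$. So $y_u+y_w\ge c-2(L-1)\ge1>s$.
\item If $w$ is matched and $\ell(w)\ge\ell(u)-L+1$, then $y_u+y_w\ge2-2L\ge s$.
\item Otherwise $0\le\ell(w)\le\ell(u)-L$. Case 3 of Claim~\ref{cl:levels} gives $\ell(w)=\ell(u)-L$ and $M(w)\succ_w e$. Then $y_u+y_w=-2L\ge-2c=s$.
\end{itemize}
Thus \eqref{eq:cover} holds in all cases.
\end{claimproof}

\begin{claim}\label{cl:size}
$|M|\ge\frac{k}{k+1}|N|$ for every matching $N$.
\end{claim}
\begin{claimproof}
Let $u_0,w_1,u_1,\dots,w_p,u_p,w_{p+1}$ be an augmenting path for $M$, with $(u_i,w_i)\in M$ for $1\le i\le p$. By case 1 of Claim~\ref{cl:levels}, we have $p\ge1$ and $\ell(w_1)\ge(k-1)L$. For $1\le i<p$ we have $\ell(w_{i+1})\ge\ell(u_i)-L$. This is case 3 of that claim if $\ell(u_i)\ge L$, and it is trivial otherwise. Hence $\ell(u_p)\ge(k-p)L$.

Since $w_{p+1}$ is unmatched, $\ell(u_p)\le L-1$. Therefore $p\ge k$. So every component of $M\triangle N$ that has more edges of $N$ than of $M$ has at least $k$ edges of $M$, and the claim follows.
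\end{claimproof}

Claims~\ref{cl:progress}, \ref{cl:pop} and \ref{cl:size} prove the theorem.
\end{proof}

Taking $k=2$ and using Theorem~\ref{thm:lower}(a), we obtain the exact worst case.

\begin{corollary}
Every instance with one-sided ties of length at most $L$ has a matching whose unpopularity factor is at most $2L-1$ under all tie-breakings simultaneously. One such matching, of at least $\frac23$ times the maximum size, can be found in polynomial time. For no $L$ can the number $2L-1$ be reduced.
\end{corollary}

\subsection{Hospitals with capacities}

Suppose now that $U$ consists of residents and that each hospital $w\in W$ has a capacity. Following \cite{nr,bk}, a hospital compares two sets of residents as follows. It discards the common residents, pads the smaller remaining set with $\emptyset$, pairs up the two sets, and votes once for each pair. We let the challenger choose the pairings.

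\begin{corollary}
Suppose that residents have strict lists and that hospitals have ties of length at most $L$. For every $k\ge2$, a matching with both guarantees of Theorem~\ref{thm:main} can be found in polynomial time.
\end{corollary}
\begin{proof}
We may assume that no capacity exceeds $|U|$. Replace each hospital by one agent per seat, each with the hospital's list. Residents rank the seats of a hospital consecutively, in a fixed strict order. Apply Theorem~\ref{thm:main} to get $\hat M$, and let $M$ be the induced assignment to hospitals. The maximum size is the same in the two instances.

Given a challenger $N$ and the pairings, seat the residents of $N$ as follows. A resident who stays at the same hospital keeps its seat. A resident paired with a resident of $M$ takes that resident's seat. A resident paired with $\emptyset$ takes a seat that is empty in $\hat M$; there are enough of these because $N$ respects the capacities. The election between this matching and $\hat M$ has exactly the same votes as the one between $N$ and $M$.
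\end{proof}

\section{Ties on both sides}\label{sec:two}

Under the super rule nothing can be guaranteed here. In a $4$-cycle of completely indifferent agents, every matching has infinite factor. We therefore use the classical rule throughout this section.

\subsection{No bound in terms of the tie length}

Short ties on both sides can imitate a long tie. A path of indifferent agents with one spare place acts like a single place that many applicants can reach.

\begin{theorem}\label{thm:loglower}
For every $L\ge3$ there are arbitrarily large instances, with ties of length at most $2$ in $U$ and lists of length at most $L$ in $W$, in which every matching $M$ has
\[
\unp(M)\ge\frac{L-2}{2}\,\ln\frac{n}{2L}.
\]
\end{theorem}
\begin{proof}
Fix $T\ge1$. We build the instance in stages $0,\dots,T$. Let $n_t$ be the number of agents of $U$ in stages $0,\dots,t$. Stage $0$ consists of $T+1$ agents of $U$.

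For $t\ge1$, put $p=\lceil n_{t-1}/(L-2)\rceil$. Stage $t$ is a path $w_0,u_1,w_1,\dots,u_p,w_p$ of new agents, in which $u_i$ has $w_{i-1}\sim w_i$ as its first choice. In addition, each agent of $U$ from an earlier stage appends one of $w_0,\dots,w_p$ to the end of its list. We choose these so that each $w_i$ is appended at most $L-2$ times. Every agent of $W$ is indifferent between all of its at most $L$ neighbors.

Each stage $t\ge1$ has one more agent of $W$ than of $U$. So $|U|=|W|+1$, and any matching $M$ leaves some $x_T\in U$ unmatched. Say that $x\in U$ \emph{crosses} $t$ if it belongs to a stage at most $t$ and is not matched to an agent of a stage at most $t$. Thus $x_T$ crosses $T$.

We construct a challenger $N$ from $M$, working downwards from $t=T$. Suppose that $x_t$ crosses $t\ge1$. Then $x_t$ strictly prefers some $w_i$ of stage $t$ to $M(x_t)$, and we give $w_i$ to $x_t$. If $w_i$ was matched to an agent of stage $t$, move that agent to its other neighbor on the path, and repeat. These moves run in one direction along the path. They end at an agent of $W$ that is either unmatched in $M$, or matched to an agent $x_{t-1}$ of an earlier stage. In the first case we stop. In the second case $x_{t-1}$ crosses $t-1$, and we continue with it. If we reach $x_0$, we leave it unmatched.

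The step for stage $t$ displaces only agents that $M$ matches into stage $t$, so no agent is moved twice. The agents moved along a path are indifferent to the change, and no agent of $W$ is worse off. If we stop early, then $x_T$ improves and nobody is worse off, so $\unp(M)=\infty$. Otherwise $x_T,\dots,x_1$ improve and only $x_0$ is worse off. In both cases $\unp(M)\ge T$.

It remains to bound $n$. We have
\[
n_t+L-2\le(n_{t-1}+L-2)\Bigl(1+\frac1{L-2}\Bigr).
\]
With $a=T/(L-2)$, this gives $n<2n_T\le2(T+L-1)e^{a}\le2L(a+1)e^a\le2Le^{2a}$. Solving for $T$ proves the theorem.
\end{proof}

\subsection{Short lists on one side}

In many markets one side submits short lists. For such markets the lower bound above is tight up to a constant factor, whatever the ties are.

\begin{theorem}\label{thm:short}
Suppose that every agent of $W$ has at most $L\le n$ neighbors, and allow arbitrary ties on both sides. A matching $M$ with $\unp(M)\le6L\log_2(2n/L)+1$ can be found in polynomial time.
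\end{theorem}
\begin{proof}
For an edge $e$ at $v$, let $\rho_v(e)$ be the number of edges $f$ at $v$ with $e\succeq_v f$. Put $\rho_v(\emptyset)=0$. Let $M$ be a maximum-weight matching for the weights $\rho_u(e)+\rho_w(e)$. By linear programming duality, there are numbers $\pi_v\ge0$, equal to zero at unmatched agents, such that
\[
\pi_u+\pi_w\ge\rho_u(e)+\rho_w(e)\qquad\text{for every } e=(u,w)\in E,
\]
with equality on $M$. Put $Q=3L\log_2(2n/L)$.

\begin{claim}\label{cl:growth}
$\pi_w\le Q$ for every $w\in W$.
\end{claim}
\begin{claimproof}
Let $W_p=\{w\in W:\pi_w\ge p\}$, and let $p\ge3L$. Every $w\in W_p$ is matched, and its partner $u$ satisfies
\[
0\le\pi_u\le\deg(u)+L-p.
\]
Hence $\deg(u)\ge2L$. Each of the $2L$ best edges $e=(u,w')$ of $u$ has $\rho_u(e)>\deg(u)-2L$, and therefore $\pi_{w'}\ge\rho_u(e)-\pi_u>p-3L$.

So each of the $|W_p|$ partners has at least $2L$ neighbors in $W_{p-3L}$. Degrees in $W$ are at most $L$, so $|W_{p-3L}|\ge2|W_p|$. Also $|W_{p-3L}|\ge2L$ if $W_p$ is nonempty. It follows that if $W_{3Lj}\ne\emptyset$ for an integer $j\ge1$, then $n\ge2^jL$. Taking $j=\lfloor\log_2(2n/L)\rfloor$ shows that $W_{3Lj}$ is empty.
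\end{claimproof}

Set $y_v=\pi_v-\rho_v(M(v))$ and $c=2Q+1$. Then $y$ vanishes at unmatched agents and sums to zero on each edge of $M$. By Claim~\ref{cl:growth}, $-L\le y_w\le Q$ on $W$. Since $Q\ge L$, we get $|y_v|\le Q$ for every agent.

Let $e=(u,w)\notin M$. If an endpoint prefers $M$ to $e$, then $s_u(e)+s_w(e)\le1-c=-2Q\le y_u+y_w$. Otherwise
\[
y_u+y_w\ge\bigl(\rho_u(e)-\rho_u(M(u))\bigr)+\bigl(\rho_w(e)-\rho_w(M(w))\bigr)\ge s_u(e)+s_w(e).
\]
Now apply Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Arbitrary lists}

The challenger in Theorem~\ref{thm:loglower} has few supporters. We show that with bounded ties, only such challengers can be an obstacle to a constant ratio.

\begin{theorem}\label{thm:additive}
Suppose that all ties, on both sides, have length at most $L$, and let $0<\varepsilon<1$. Let $M_0$ be any weakly stable matching. In time polynomial in $n$ and $L/\varepsilon$, we can find a matching $M$ such that
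\begin{itemize}
\item $\phi(N,M)\le 2^{O(L/\varepsilon)}\,\phi(M,N)+\varepsilon n$ for every matching $N$, and
\item at most $\varepsilon n$ agents prefer $M_0$ to $M$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $H$ consist of the edges that both endpoints weakly prefer to their situation in $M_0$. By weak stability, each edge of $H$ lies in the same tie as $M_0(v)$ at one of its endpoints $v$. Hence $D:=2|H|\le2Ln$. Put $J=\lceil14L/\varepsilon\rceil$, and let $X$ be the set of agents of degree more than $J$ in $H$. Then $|X|\le D/J$.

For an edge $e\in H$ at $v$, let $r_v(e)$ be the minimum of $J$ and the number of edges $f\in H$ at $v$ with $e\succeq_v f$. Put $r_v(\emptyset)=0$. For a matching $N\subseteq H$, let $Z(N)$ be the set of agents matched in $M_0$ but not in $N$. Define
\[
F_B(N)=\sum_v r_v(N(v))-B\,|Z(N)|,\qquad g(B)=\max_{N\subseteq H}F_B(N).
\]
Computing $g(B)$ is a maximum-weight matching problem. The function $g$ is non-increasing. For $B\ge0$ it takes values in $[0,D]$, because $M_0\subseteq H$. So one of the $J$ values $B=2J,4J,\dots,2^JJ$ satisfies $g(B/2)-g(B)\le D/J$.

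Fix this $B$, let $M$ maximize $F_B$, and write $Z=Z(M)$. Since $g(B/2)\ge F_{B/2}(M)=g(B)+B|Z|/2$, we have
\begin{equation}\label{eq:Z}
B|Z|\le2D/J.
\end{equation}
Every agent outside $Z$ weakly prefers $M$ to $M_0$, and $|Z|\le D/J\le\varepsilon n$. This proves the second statement.

Now let $N$ be any matching, and write $b=\phi(M,N)$. Obtain $N_1$ from $N$ by deleting every edge that has an endpoint in $Z$ or an endpoint that prefers $M$ to $N$. Then $N_1\subseteq H$. At most $b+2|Z|$ of the agents who prefer $N$ to $M$ lie on deleted edges.

Let $Y$ be the set of agents matched in $M$ but not in $N_1$. An agent of $Y$ either prefers $M$ to $N$, or has a partner in $N$ who prefers $M$ or lies in $Z$. So $|Y|\le2b+|Z|$.

Consider the contribution of each agent to $F_B(N_1)-F_B(M)$, which is at most zero in total.
\begin{itemize}
\item An agent matched in $N_1$ contributes at least $0$. It contributes at least $1$ if it prefers $N$ to $M$ and is not in $X$.
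\item An agent of $Y$ contributes at least $-(J+B)\ge-2B$.
\item Every other agent contributes $0$.
\end{itemize}
Hence at most $|X|+2B|Y|$ agents matched in $N_1$ prefer $N$ to $M$. Using \eqref{eq:Z} and $B\ge2$, we conclude that
\[
\phi(N,M)\le(4B+1)b+|X|+(2B+2)|Z|\le(4B+1)b+7D/J\le(4B+1)b+\varepsilon n.
\]
Finally, $B\le2^JJ=2^{O(L/\varepsilon)}$.
\end{proof}

\section{Super popular matchings}\label{sec:super}

With one-sided ties of length two, Theorem~\ref{thm:main} always finds a matching with $\unps(M)\le3$. We now show that deciding whether factor $1$ is attainable is intractable. The hardness proof in \cite{cg} does not ensure that its two ties lie on the same side, and the one-sided case is posed there as an open question. One additional gadget resolves it.

\begin{theorem}\label{thm:super}
Deciding whether a super popular matching exists is NP-hard, even if there are only two ties of length more than one, both have length two, and both are on the same side.
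\end{theorem}
\begin{proof}
We use the following problem, which is NP-hard by Faenza, Powers and Zhang \cite{fpz}; we take it in the form stated in \cite{cg}. We are given an instance $I$ with strict preferences, an edge $(x,y)$ and an agent $t\ne x,y$. Agent $x$ is a leaf, $y$ has exactly one other neighbor $z$, and $y$ and $z$ rank each other first. The question is whether some popular matching avoids $(x,y)$ and covers $t$.

Let $S$ be the side that does not contain $t$. The reduction of \cite{cg} turns $I$ into an equivalent instance of super popularity with two ties of length two. One is at $x$ and the other is at a new neighbor of $t$. If $x\in S$, both ties are in $S$, and we use that reduction.

Suppose instead that $y\in S$. We build $I'$ as follows. Add a leaf $x'$ adjacent to $y$, and give $y$ the list $z\succ x\sim x'$. As in \cite{cg}, add an agent $d$ with the list $t\sim t'$, where $t'$ is a new leaf, and let $t$ rank $d$ last. The only ties are at $y$ and $d$, both of which are in $S$.

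\begin{claim}
If $I'$ has a super popular matching $M'$, then $I$ has a popular matching that avoids $(x,y)$ and covers $t$.
\end{claim}
\begin{claimproof}
If $y$ is matched to $x$ or $x'$, then switching it to the other one wins by two votes to one. So $x$ and $x'$ are unmatched. Agent $d$ is matched, since $M'$ is maximal. If $t$ is not matched by an edge of $I$, then switching $d$ to its other neighbor wins by two votes to one. So $t$ is matched inside $I$, and $(t',d)\in M'$.

Let $M=M'\setminus\{(t',d)\}$. For every matching $N$ of $I$, the election between $N$ and $M$ has the same votes as the one between $N\cup\{(t',d)\}$ and $M'$. Hence $M$ is popular.
\end{claimproof}

\begin{claim}
If $M$ is popular in $I$, avoids $(x,y)$ and covers $t$, then $M'=M\cup\{(t',d)\}$ is super popular in $I'$.
\end{claim}
\begin{claimproof}
Let $N'$ be a matching of $I'$. The agents $x$ and $x'$ are interchangeable and both are unmatched in $M'$, so we may assume that $(x',y)\notin N'$. Let $N$ be the restriction of $N'$ to $I$.

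Every agent of $I$ votes between $N'$ and $M'$ as it does between $N$ and $M$. For $t$, this is because it prefers $M(t)$ both to $d$ and to being unmatched. If $(t',d)\in N'$, then $t'$ and $d$ abstain. Otherwise $t'$ votes for $M'$, which offsets any vote of $d$ for $N'$. Since $M$ is popular, $N'$ does not win.
\end{claimproof}

The two claims complete the reduction.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

With one-sided ties, both G\"ardenfors's existence theorem and Kavitha's size--popularity trade-off survive, at a cost linear in the length of the ties. Indifferent agents need not be counted as supporters. They can even be counted as opponents, and then the optimal guarantee is exactly $2L-1$. With ties on both sides, a dependence on the number of agents is unavoidable.

Two questions remain open. The first is the exact worst case for one-sided ties under the classical rule, which lies between $L-1$ and $2L-1$. The second is whether bounded ties on both sides always allow a polylogarithmic unpopularity factor. Theorem~\ref{thm:short} proves this when one side has short lists, and Theorem~\ref{thm:additive} gives a constant factor up to an additive error, but we do not know the answer in general.

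\end{document}
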